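\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\osc}{osc}

\title{Wellposedness and nonuniqueness for Lagrangian McKean models\\ with a conditional diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study McKean equations in which the drift and the diffusion coefficient of the velocity are conditional expectations given the position. When the position carries a nondegenerate noise, we prove strong wellposedness for bounded Lipschitz coefficients and every initial law. We then treat the kinetic model, left open by Bossy and Jabir, in which the position is the integral of the velocity. For bounded measurable kernels and a nondegenerate velocity noise, a solution exists for every initial law. For a class of rough initial densities without vacuum, this solution is strong, and it is unique among solutions whose coefficients are continuous at positive times. Uniqueness does not extend to all initial laws: for every $k$, we construct a smooth kernel and an initial density of class $C^k$ with a continuum of such solutions.
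\end{abstract}

\section{Introduction}

Fix $0<T<\infty$ and two bounded kernels $\ell:\R^d\to\R^d$ and $\gamma:\R^d\to\R^{d\times d}$. This paper deals with two conditional McKean equations on $[0,T]$. The first is
\begin{equation}\label{eq:nd}
\left\{\begin{aligned}
X_t&=X_0+\int_0^t b(X_s,Y_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\\
Y_t&=Y_0+\int_0^t\E[\ell(Y_s)\,|\,X_s]\,ds+\int_0^t\E[\gamma(Y_s)\,|\,X_s]\,dW_s,
\end{aligned}\right.
\end{equation}
and the second is its kinetic counterpart
\begin{equation}\label{eq:kin}
X_t=X_0+\int_0^tV_s\,ds,\qquad
V_t=V_0+\int_0^t\E[\ell(V_s)\,|\,X_s]\,ds+\int_0^t\E[\gamma(V_s)\,|\,X_s]\,dW_s .
\end{equation}
The $\R^d$-valued Brownian motions $B,W$ and the initial condition are independent. The initial law is denoted by $\mu_0$.

Both equations were proposed by Bossy and Jabir \cite{BJ} as prototypes of the Lagrangian models of turbulent flows. Their theorem on \eqref{eq:nd} asserts weak wellposedness for bounded Lipschitz coefficients, an elliptic $\sigma$ and an initial density with two moments. For pathwise uniqueness they also require that $\sigma$ and $\gamma$ be of class $C^2_b$, that $\gamma\gamma^*$ be elliptic, and that the density of $X_0$ be in $L^{2d+2}$ and locally bounded from below. They single out \eqref{eq:kin} as the model of real interest and leave it open.

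We prove three results.
\begin{itemize}
\item Theorem \ref{thm:nd} gives the strong wellposedness of \eqref{eq:nd} for every $\mu_0$, with none of these additional requirements.
\item Theorem \ref{thm:kin} gives a solution of \eqref{eq:kin} for every $\mu_0$, with measurable kernels. It also gives strong wellposedness for a class of initial densities without vacuum. These densities need not be continuous, and nothing is assumed to be small.
\item Theorem \ref{thm:non} shows that \eqref{eq:kin}, unlike \eqref{eq:nd}, is not wellposed for every $\mu_0$. In the example $\gamma$ is smooth, the initial density is $C^k$, and the absence of vacuum is the only hypothesis of Theorem \ref{thm:kin} that fails.
\end{itemize}
For \eqref{eq:kin}, both uniqueness and nonuniqueness are proved in the class of \emph{regular} solutions, whose coefficients are continuous for $t>0$. We do not know whether other solutions exist. Uniqueness for densities with Gaussian tails in the position variable is not settled here either.

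\subsection*{Review of related results}

With a constant diffusion coefficient, \eqref{eq:kin} was solved by Bossy, Jabir and Talay \cite{BJT}; see \cite{BJ15} for bounded domains. Arnese \cite{Ar} treats conditional drifts, again with constant diffusion, by combining relative entropy with a conditional Pinsker inequality. Section \ref{sec:weak} uses this device, whose unconditional form is in Lacker \cite{La}. For calibrated local stochastic volatility models, where the conditional expectation enters the diffusion of the conditioning variable, see \cite{LSZ,Mu}. The moderated equation, which is the other subject of \cite{BJ}, has since been studied in wide generality \cite{BR,Gr} and is not considered here.

The closest results for \eqref{eq:kin} concern nonlinear kinetic Fokker--Planck equations. When the diffusion coefficient is the local mass or a power of it, global solutions were built by Imbert and Mouhot \cite{IM} and by Anceschi and Zhu \cite{AZ}. The uniqueness result of \cite{AZ} assumes H\"older continuous data. Choi, Hwang and Yoo \cite{CHY} construct weak solutions when the diffusion coefficient is the local temperature. As in \cite{IM,AZ}, we obtain regularity from the De Giorgi theory of \cite{GIMV} followed by Schauder estimates. The passage to measurable data rests on a Hardy-type variant of the velocity averaging lemma \cite{GLPS}. The idea of deriving nonuniqueness from an instability in self-similar variables comes from fluid mechanics \cite{JS,ABC}.

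\subsubsection*{Some notations}

We write $\jb x=(1+|x|^2)^{1/2}$ and $\psi=(\ell,\gamma)$. Positive constants $c,C$ may change from line to line. Given a field $\Theta=(\Lambda,\Gamma)$, the \emph{frozen equation} is \eqref{eq:nd} or \eqref{eq:kin} with the two conditional expectations replaced by $\Lambda(s,X_s)$ and $\Gamma(s,X_s)$. For a frozen equation and a given initial law, weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem \cite{Ku}.

\section{The model with a nondegenerate position}

\begin{hypothesis}\label{hyp:nd}
The functions $b,\sigma,\ell,\gamma$ are bounded and Lipschitz, and $\sigma\sigma^*\ge a_*I$ for some $a_*>0$.
\end{hypothesis}

\begin{theorem}\label{thm:nd}
Under Hypothesis \ref{hyp:nd}, for every probability measure $\mu_0$ on $\R^{2d}$, equation \eqref{eq:nd} has a strong solution. Pathwise uniqueness and uniqueness in law hold. If $\mu_0$ has a density, so has the law of $(X_t,Y_t)$.
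\end{theorem}

We prove the weak part as well. The argument in the September 2018 version of \cite{BJ} uses the formula $\E_\PP[\,\cdot\,|X_t]=Z_t\E_\QQ[Z_t^{-1}\,\cdot\,|X_t]$ for a Girsanov density $Z_t$. Its right side is not in general a function of $X_t$, so we do not rely on it.

\subsection{Weak existence and uniqueness}\label{sec:weak}

Under a probability $\QQ$, take $(X_0,Y_0)\sim\mu_0$ and Brownian motions $\widehat B,W$, all independent, and solve $dX=\sigma(X)\,d\widehat B$. For a bounded Borel field $\Theta$, set
\[
Y^\Theta_t=Y_0+\int_0^t\Lambda(s,X_s)\,ds+\int_0^t\Gamma(s,X_s)\,dW_s .
\]
Let $d\PP^\Theta/d\QQ$ be the stochastic exponential of $\int(\sigma^{-1}b)(X,Y^\Theta)\cdot d\widehat B$. By Girsanov's theorem, the law of $(X,Y^\Theta)$ under $\PP^\Theta$ is that of every weak solution of the frozen equation. Solutions of \eqref{eq:nd} thus correspond to fixed points of
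\[
\mathcal F\Theta(t,x)=\E^\Theta[\psi(Y_t^\Theta)\,|\,X_t=x].
\]
Let $H_t(\Theta|\Theta')$ be the relative entropy of $\PP^\Theta$ with respect to $\PP^{\Theta'}$ up to time $t$. We claim that
\begin{equation}\label{eq:contr}
\E^\Theta|\mathcal F\Theta-\mathcal F\Theta'|^2(t,X_t)+H_t(\Theta|\Theta')\le C\int_0^t\E^\Theta|\Theta-\Theta'|^2(s,X_s)\,ds .
\end{equation}
Indeed, the right side bounds $\E^\Theta|Y^\Theta_t-Y^{\Theta'}_t|^2$, and $H_t\le C\int_0^t\E^\Theta|Y^\Theta_s-Y^{\Theta'}_s|^2ds$. Moreover
\[
(\mathcal F\Theta-\mathcal F\Theta')(t,X_t)=\E^\Theta[\psi(Y_t^\Theta)-\psi(Y_t^{\Theta'})\,|\,X_t]+(\E^\Theta-\E^{\Theta'})[\psi(Y_t^{\Theta'})\,|\,X_t].
\]
By Pinsker's inequality for the conditional laws and the chain rule for entropy, the last term has mean square at most $CH_t$ under $\PP^\Theta$. This proves \eqref{eq:contr}. Uniqueness in law follows by Gronwall's lemma.

For existence, let $\Theta_0=0$ and $\Theta_{n+1}=\mathcal F\Theta_n$. The variables $\Delta_n(t)=|\Theta_{n+1}-\Theta_n|^2(t,X_t)$ are uniformly bounded. Put $e_n=\E^{\Theta_n}\Delta_n$ and $e_n'=\E^{\Theta_{n+1}}\Delta_n$. The entropy inequality gives $\E_PF\le H(P|P')+2\E_{P'}F$ for $0\le F\le1$. Hence, by \eqref{eq:contr},
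\[
e_{n+1}(t)\le C\int_0^te_n',\qquad e_n'(t)\le Ce_n(t)+C\int_0^te_n'.
\]
Thus $e_{n+1}(t)\le C\int_0^te_n$, and $e_n(t)\le C(Ct)^n/n!$. The densities $d\QQ/d\PP^\Theta$ have uniformly bounded second moments, so $\E_\QQ\Delta_n^{1/2}\le Ce_n^{1/2}$. Therefore $\Theta_n(t,X_t)$ converges in $L^1(dt\otimes\QQ)$ to some $\Theta(t,X_t)$. Applying \eqref{eq:contr} to $(\Theta,\Theta_n)$ shows that $\mathcal F\Theta=\Theta$.

Under $\QQ$ and given $X_0$, the variable $Y_0$ is independent of $(X_t,Y_t^\Theta-Y_0)$, and $X_t$ has a density for $t>0$. This gives the last assertion of the theorem.

\subsection{Regularity of the conditional expectations}

Let $(X,Y)$ be a solution under $\PP$, with coefficients $\Theta$. Let $G_t$ be the centered Gaussian density of covariance $tI$, and let $\varphi(r)=r\log(e+1/r)$.

We use the following estimates \cite{MPZ}. A diffusion with coefficient $\sigma$ and a bounded measurable drift is unique in law. Its transition density over a time $t\le T$ lies between $cG_{ct}$ and $CG_{Ct}$, and its gradient in the starting point is at most $Ct^{-1/2}G_{Ct}$. By the mimicking theorem \cite{BS}, $X$ has the same time marginals as such a diffusion. Hence the density $\rho$ of $X_t$ satisfies
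\begin{equation}\label{eq:aronson}
c\,G_{ct}*\mu_0^X\le\rho(t,\cdot)\le C\,G_{Ct}*\mu_0^X,
\end{equation}
where $\mu_0^X$ is the law of $X_0$.

\begin{lemma}\label{lem:loglip}
For $C_0$ large, set $\overline\rho_t=G_{C_0t}*\mu_0^X$ and $\underline\rho_t=G_{t/C_0}*\mu_0^X$. Then $\Theta$ has a version such that
\[
|\Theta(t,x)-\Theta(t,x')|\le C\,\frac{\sup_{[x,x']}\overline\rho_t}{\underline\rho_t(x)}\;\varphi\Big(\frac{|x-x'|}{\sqrt t}\Big),\qquad 0<t\le T.
\]
\end{lemma}

\begin{proof}
A Girsanov transformation with bounded integrand yields a measure $\widetilde\QQ$ under which $X$ has generator $\frac12\nabla\cdot(\sigma\sigma^*\nabla)$. Its transition density $q$ is symmetric, so the gradient bound holds in both variables. Let $Z$ be the density process of $\PP$ with respect to $\widetilde\QQ$. Let $m$ be bounded and Lipschitz, and put $U_s=Z_sm(Y_s)$, $\delta_j=2^{-j}t$ and $t_j=t-\delta_j$. Define
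\[
r_0(x)=\widetilde\E[U_0\,q_t(X_0,x)],\qquad r_j(x)=\widetilde\E\big[(U_{t_j}-U_{t_{j-1}})\,q_{\delta_j}(X_{t_j},x)\big].
\]
By the Markov property, $r_0+\dots+r_j$ is the density of $\widetilde\E[U_{t_j};X_t\in dx]$. So $\rho_m=\sum_jr_j$ is the density of $\E[m(Y_t);X_t\in dx]$.

Given the past at time $t_{j-1}$, the second moment of $U_{t_j}-U_{t_{j-1}}$ is at most $C\delta_jZ_{t_{j-1}}^2$. That of $G_{C\delta_j}(X_{t_j}-x)$ is at most $CG_{C'\delta_j}(X_{t_{j-1}}-x)^2$. The Cauchy--Schwarz inequality and \eqref{eq:aronson} give
\[
|r_j(x)|+\sqrt{\delta_j}\,|\nabla r_j(x)|\le C\sqrt{\delta_j}\;\E\,G_{C'\delta_j}(X_{t_{j-1}}-x)\le C\sqrt{\delta_j}\;\overline\rho_t(x),\qquad j\ge1.
\]
Also $|\nabla r_0|\le Ct^{-1/2}\overline\rho_t$. Since $\sum_j\min(2^{-j/2},r)\le C\varphi(r)$, we obtain
\[
|\rho_m(x)-\rho_m(x')|\le C\varphi(|x-x'|/\sqrt t)\sup_{[x,x']}\overline\rho_t.
\]
It remains to write $\Theta=\rho_\psi/\rho_1$ and to use \eqref{eq:aronson} and the boundedness of $\Theta$.
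\end{proof}

\subsection{Strong uniqueness}

All solutions of \eqref{eq:nd} have the same coefficients $\Theta$. It therefore suffices to compare two solutions $(X,Y)$ and $(X',Y')$ of the frozen equation with the same noises and initial condition. Consider the continuous adapted process
\[
N_t=t^{1/4}\,\sup\nolimits_{[X_t,X_t']}\overline\rho_t\,\big/\,\underline\rho_t(X_t),\qquad t>0.
\]
We first show that $N_t\to0$ almost surely as $t\to0$. Put
\[
S_j(x_0)=\frac1{\mu_0^X(B(x_0,2^{-j/2}))}\int e^{-2^j|x-x_0|^2/4C_0}\mu_0^X(dx).
\]
Partition $\R^d$ into equal cubes of diameter $2^{-j/2-1}$. On each cube the denominator is at least the mass of the cube, so Fubini's theorem gives $\E S_j(X_0)\le C$. Thus $S_j(X_0)=O(j^2)$ almost surely. By the law of the iterated logarithm, $X_t$ and $X_t'$ are within $\sqrt t\log^{1/4}(1/t)$ of $X_0$ for small $t$. Comparing Gaussian kernels, we get for small $t\in[2^{-j-1},2^{-j}]$
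\[
N_t\le Ct^{1/4}e^{C\sqrt{\log(1/t)}}S_j(X_0),
\]
which tends to zero.

Now stop both solutions when $N$ reaches a level $n$. Let $u(t)$ and $y(t)$ be the mean squares of the stopped differences $X-X'$ and $Y-Y'$, and let $A(t)=\int_0^ty$. Gronwall's lemma gives $u(t)\le CtA(t)$. For $L\ge1$ we have $\varphi(r)\le CL(r+e^{-L})$, so Lemma \ref{lem:loglip} yields
\[
A(t)\le C_nL^2\int_0^t\!\int_0^sr^{-1/2}\big(A(r)+e^{-2L}\big)\,dr\,ds .
\]
Iterating, and enlarging $C_n$,
\[
A(t)\le e^{-2L}\sum_{j\ge1}\frac{(C_nL^2t^{3/2})^j}{(j!)^2}\le\exp\big(-2L+2L\sqrt{C_n}\,t^{3/4}\big).
\]
Letting $L\to\infty$ shows that $A=0$ on an interval whose length depends only on $C_n$. If $A=0$ on $[0,t_0]$, the same argument applies from $t_0$, because $r^{-1/2}\le(r-t_0)^{-1/2}$. So $A=0$ on $[0,T]$. Letting $n\to\infty$ completes the proof of Theorem \ref{thm:nd}.

\section{The kinetic model}\label{sec:kin}

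We call a weak solution of \eqref{eq:kin} \emph{regular} if $\Theta(t,x)=\E[\psi(V_t)\,|\,X_t=x]$ has a continuous version on $(0,T]\times\R^d$. No condition is imposed as $t\to0$ or $|x|\to\infty$.

\begin{hypothesis}\label{hyp:k0}
\textup{(K0)} The kernels $\ell$ and $\gamma$ are bounded and Borel. Every matrix in the closed convex hull of $\gamma(\R^d)$ is invertible.
\end{hypothesis}

The second condition says that averages of $\gamma$ do not degenerate. It holds, for instance, if $\xi\cdot\gamma(v)\xi\ge c|\xi|^2$.

\begin{hypothesis}\label{hyp:k1}
The law $\mu_0$ has a density $f_0$. There is an integrable function $\omega>0$ on $\R^{2d}$, with $\log\omega$ Lipschitz, such that the following holds, where $\omega_t(x,v)=\omega(x-tv,v)$ and $w_t(x)=\int\omega_t(x,v)\,dv$.
\begin{itemize}
\item[\textup{(K1)}] $f_0\le\omega$.
\item[\textup{(K2)}] (No vacuum.) For some $c>0$ and all $t\in[0,T]$, $\int f_0(x-tv,v)\,dv\ge c\,w_t(x)$ for a.e.\ $x$.
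\item[\textup{(K3)}] Either $\gamma$ is uniformly continuous, or the probability measures $\omega_t(x,v)\,dv/w_t(x)$, for $t\le T$ and $x\in\R^d$, form a tight family.
\end{itemize}
\end{hypothesis}

Conditions (K1) and (K2) hold whenever $c\,\omega\le f_0\le\omega$. As a second example, let $w$ be integrable with $\log w$ $L$-Lipschitz. Let $f_0$ lie between two positive multiples of $w(x)m(v)$, where $m$ is a Maxwellian or any bounded density with compact support. Then (K1)--(K3) hold for every $\gamma$, with $\omega=Cw(x)e^{-(LT+1)|v|}$.

\begin{theorem}\label{thm:kin}
Under Hypothesis \ref{hyp:k0}, equation \eqref{eq:kin} has a regular solution for every probability measure $\mu_0$ on $\R^{2d}$. Every regular solution has a continuous positive density for $t>0$.

If Hypothesis \ref{hyp:k1} also holds, then regular solutions are strong, unique in law and pathwise unique.
\end{theorem}

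\paragraph{Steps of the proof.}
The coefficients do not depend on $v$, so the Fokker--Planck equation of the frozen equation is in divergence form:
\begin{equation}\label{eq:FP}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(a\nabla_vf-\Lambda f),\qquad a=\tfrac12\Gamma\Gamma^*.
\end{equation}
\begin{enumerate}
\item The known estimates for \eqref{eq:FP} with rough coefficients give compactness, hence existence.
\item Without vacuum they improve to $|\nabla_vf|\le Ct^{-1/2}\omega_t$. The energy inequality for the difference of two solutions then contains a factor $C/t$, which is too large for Gronwall's lemma.
\item This factor only multiplies velocity averages of the difference. An averaging lemma shows that their contribution is small, which gives uniqueness in law.
\item The Lipschitz constant of $\Theta(t,\cdot)$ is $O(t^{-3/2})$, which is again critical. Along the trajectories it is $o(t^{-3/2})$, and this suffices for pathwise uniqueness.
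\end{enumerate}

\subsection{The frozen equation}

Let $\mathcal K$ be a compact convex subset of $\R^d\times GL_d(\R)$. Let $\mathcal C$ be the set of continuous fields $\Theta:(0,T]\times\R^d\to\mathcal K$, with the topology of locally uniform convergence. Write $z=(x,v)$. For $\lambda>0$, let $\bar p^\lambda_t(z,z')$ be the Gaussian transition density of $dX=V\,dt$, $dV=\sqrt\lambda\,dW$, and let $\bar P^\lambda_t$ be its action on initial laws. The kinetic cylinders are
\[
Q_r(t,x,v)=\{(s,y,u):\ t-r^2<s\le t,\ |y-x-(s-t)v|<r^3,\ |u-v|<r\}.
\]

\begin{proposition}\label{prop:lin}
For $\Theta\in\mathcal C$, the frozen equation has a unique weak solution from any time $s\ge0$ and any initial law. It has a transition density $p^\Theta(s,z;t,z')$, whose action on initial laws we denote by $P^\Theta_{s,t}$. There are constants $C$, $\lambda\ge1$ and $\alpha\in(0,1/3)$, depending only on $d,T,\mathcal K$, such that:
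\begin{itemize}
\item[(i)] $C^{-1}\bar p^{1/\lambda}_{t-s}(z,z')\le p^\Theta(s,z;t,z')\le C\bar p^\lambda_{t-s}(z,z')$.
\item[(ii)] If $u(t)=P^\Theta_{s,t}\mu$, then $\osc_{Q_{\delta r}}u\le C\delta^{3\alpha}\sup_{Q_r}|u|$ for $\delta\le1$ and every cylinder $Q_r$ in $(s,T]\times\R^{2d}$. When $t-s$ is bounded from below, $p^\Theta$ is uniformly $\alpha$-H\"older in $(z,z')$.
\item[(iii)] $P^\Theta_{s,t}$ is a contraction of $L^2$.
\item[(iv)] $P^\Theta_{s,t}\mu$ depends continuously on $\Theta$, locally uniformly on $(s,T]\times\R^{2d}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $\Theta$ is smooth with bounded derivatives. Then (i) is the main theorem of \cite{LPP}. Assertion (ii) is the interior H\"older estimate of \cite{GIMV}, applied to \eqref{eq:FP} and to the backward equation, which has the same form after time reversal. In both results the constants depend only on the ellipticity constants and on $\sup|\Lambda|$. Constants solve \eqref{eq:FP}, so the kernel is doubly stochastic, which gives (iii).

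A general $\Theta$ is a limit in $\mathcal C$ of such fields. Tightness and the Arzel\`a--Ascoli theorem give a solution and a kernel satisfying (i)--(iii).

When $\Lambda=0$ and $a$ is bounded, uniformly elliptic and continuous on $[s,T]\times\R^d$, the martingale problem is wellposed \cite{Me}. With Girsanov's theorem, this gives uniqueness from any $s>0$. Consider now two solutions issued from $\mu_0$ at time $0$, with marginals $\mu_s$ and $\mu'_s$. Their densities at time $t$ differ by $\int p^\Theta(s,z;t,\cdot)(\mu_s-\mu'_s)(dz)$ for every $s\in(0,t)$. By (i) and (ii), this tends to $0$ as $s\to0$. So the two laws agree on every $[t,T]$, hence on $[0,T]$. Finally, (iv) follows from tightness, uniqueness and (ii).
\end{proof}

\subsection{Existence result for \eqref{eq:kin}}\label{sec:exist}

For $\Theta\in\mathcal C$, let $f(t)=P^\Theta_{0,t}\mu_0$. By (i),
\[
\int_{|v|>L}f(t,x,v)\,dv\le Ct^{-3d/2}\,\PP\big(|V_0+\sqrt\lambda\,W_t|>L\big),
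\]
and $\int f\,dv$ is bounded from below on compact subsets of $(0,T]\times\R^d$, uniformly in $\Theta$. Together with (ii) and (iv), this shows that $\Theta\mapsto\int m(v)f\,dv$ is continuous with relatively compact range, for every bounded Borel $m$.

Take for $\mathcal K$ the closed convex hull of $\psi(\R^d)$. Then $\Theta\mapsto\int\psi f\,dv/\int f\,dv$ is a continuous compact map of $\mathcal C$ into itself. The Schauder--Tychonoff theorem provides a fixed point, that is, a regular solution. This proves the first part of Theorem \ref{thm:kin}.

The same argument applies to the fields that agree on $(0,\tau]$ with the coefficients of a given regular solution. So every regular solution on $[0,\tau]$ extends to one on $[0,T]$.

\subsection{Estimates in the absence of vacuum}

In the rest of this section we assume (K0)--(K3).

\begin{lemma}\label{lem:reg}
Let $f$ be the density of a regular solution, $\rho=\int f\,dv$, and let $\Theta$ be its coefficients. For $0<t\le T$,
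\[
f\le C\omega_t,\qquad\rho\ge c\,w_t,\qquad|\nabla_vf|\le Ct^{-1/2}\omega_t.
\]
The functions $x\mapsto\Theta(t,t^{3/2}x)$ are bounded in $C^{1+\alpha}(\R^d)$, and $f(t)\to f_0$ in $L^1$ as $t\to0$.
\end{lemma}

\begin{proof}
The function $\bar P^\lambda_tf_0$ is the convolution of $f_0(x-tv,v)$ with a centered Gaussian. Since $\log\omega_t$ and $\log w_t$ are uniformly Lipschitz, the first two bounds follow from (i), (K1) and (K2). As $t\to0$, $f(t)$ converges weakly to $f_0$, and $\|f(t)\|_2\le\|f_0\|_2<\infty$ by (iii). So the convergence holds in $L^2$, and then in $L^1$ by Scheff\'e's lemma.

Say that $(R_\beta)$ holds if the functions $\Theta(t,t^{3/2}\cdot)$ are bounded in $C^\beta(\R^d)$. On $Q_r(t,z)$ with $r^2=t/2$ we have $f\le C\omega_t(z)$. So (ii) gives
\[
|f(t,x+y,v)-f(t,x,v)|\le C(|y|/t^{3/2})^\alpha\,\omega_t(x,v),\qquad|y|<r^3.
\]
Integrating in $v$ and using $\rho\ge cw_t$, we get $(R_\alpha)$. We now show that $(R_\beta)$, with $\beta\in(0,1)$ and $\beta\ne2/3$, implies the gradient bound and $(R_{\beta+1/3})$. Three such steps prove the lemma.

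Fix $t_0\le T$ and let $r^2=t_0/2$. For $s\in[0,1]$, set
\[
u(s,x,v)=f(r^2(1+s),r^3x,rv),\qquad\Omega_s(x,v)=\omega_{r^2(1+s)}(r^3x,rv).
\]
Then $|u|\le C\Omega_s$, and $u$ solves an equation \eqref{eq:FP} whose coefficients, still written $a$ and $\Lambda$, are $\beta$-H\"older in $x$ uniformly in $s$ and $t_0$. The estimates below use only these facts. By approximation and (iv), we may therefore assume that the coefficients are smooth with bounded derivatives and that $u(0)\in C_c^\infty$. Then $\nabla u$ has Gaussian decay, as one sees by differentiating the Feynman--Kac formula. In particular $N(s)=\sup_z|\nabla_vu(s,z)|/\Omega_s(z)$ is bounded.

Fix $(t,x_0,v_0)$ with $t\le1$. Freeze the coefficients along $\hat x(s)=x_0-(t-s)v_0$, that is, put $\hat a(s)=a(s,\hat x(s))$ and $\hat\Lambda(s)=\Lambda(s,\hat x(s))$. Let $\hat p$ be the corresponding Gaussian kernel. Duhamel's formula reads
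\begin{equation}\label{eq:duh}
u(t,z')=\int\hat p(0,z;t,z')u(0,z)\,dz-\int_0^t\!\int\nabla_v\hat p(s,z;t,z')\cdot F(s,z)\,dz\,ds,
\end{equation}
where $F=(a-\hat a)\nabla_vu-(\Lambda-\hat\Lambda)u$. Put $\tau=t-s$ and $(\xi,\eta)=z'-(x+\tau v,v)$. Then
\[
|\nabla_{x'}^i\nabla_{v'}^j\nabla_v^l\hat p|\le C\tau^{-2d-(3i+j+l)/2}\exp\big(-c|\xi|^2/\tau^3-c|\eta|^2/\tau\big).
\]
For $z'=(x_0+y,v_0)$ with $|y|\le1$, we also have
\[
|F(s,z)|\le C\,(|y|+|\xi|+\tau|\eta|)^\beta\,(1+N(s))\,e^{C(|\xi|+|\eta|)}\,\Omega_t(x_0,v_0).
\]
Differentiating \eqref{eq:duh} in $v'$ at $y=0$ gives
\[
N(t)\le Ct^{-1/2}+C\int_0^t(t-s)^{-1+3\beta/2}(1+N(s))\,ds.
\]
By the singular Gronwall lemma, $N(t)\le Ct^{-1/2}$. At $t=1$ this is the gradient bound.

Next, take $t=1$ and the centered second difference of \eqref{eq:duh} in $x'$, with step $y$. It is bounded by $C\,\Omega_1(x_0,v_0)$ times
\[
|y|^2+\int_0^1\tau^{-1/2}\min(1,|y|^2\tau^{-3})\,(|y|+\tau^{3/2})^\beta(1-\tau)^{-1/2}d\tau\le C|y|^{\beta+1/3}.
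\]
Second differences characterize H\"older spaces of noninteger order less than $2$. So the $C^{\beta+1/3}$ norm of $u(1,\cdot,v_0)$ on $B(x_0,1)$ is at most $C\Omega_1(x_0,v_0)$. Integrating in $v_0$ and using $\rho\ge cw_t$ gives $(R_{\beta+1/3})$.
\end{proof}

\subsection{Uniqueness in law}

Let $\Pi_R$ be the Fourier projection on the velocity frequencies $|\eta|\le R$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:avg}
Let $u\in C([0,\tau];L^2(\R^{2d}))$ solve $\partial_tu+v\cdot\nabla_xu=F_0+\nabla_v\cdot F_1$, with
\[
\mathcal N=\int_0^\tau\big(\|u\|_2^2+\|\nabla_vu\|_2^2+\|F_0\|_2^2+\|F_1\|_2^2\big)\,dt<\infty.
\]
Then $\frac d{dt}\|u\|_2^2=2\int(F_0u-F_1\cdot\nabla_vu)$. If moreover $u(0)=0$, $R\ge1$ and $R^2\tau\le1$, then
\[
\int_0^\tau\|u\|_2^2\,\frac{dt}t\le C\mathcal N,\qquad\int_0^\tau\|\Pi_Ru\|_2^2\,\frac{dt}t\le C(R^2\tau)^{1/3}\mathcal N .
\]
\end{lemma}

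Let $f$ and $\tilde f$ be the densities of two regular solutions. Their difference $h=f-\tilde f$ solves $\partial_th+v\cdot\nabla_xh=\nabla_v\cdot J$, where
\[
J=a\nabla_vh-\Lambda h+(a-\tilde a)\nabla_v\tilde f-(\Lambda-\tilde\Lambda)\tilde f .
\]
Write $\|\cdot\|$ for the norm of $L^2(dz/\omega_t)$, and set
\[
D(t)=\int|\Gamma-\tilde\Gamma|^2w_t\,dx,\qquad\mathcal E(\tau)=\int_0^\tau\big(\|h\|^2+\|\nabla_vh\|^2+\|J\|^2\big)\,dt.
\]
Since $\Theta-\tilde\Theta=\rho^{-1}\int(\psi-\tilde\Theta)h\,dv$, the Cauchy--Schwarz inequality gives $\int|\Theta-\tilde\Theta|^2w_t\,dx\le C\|h\|^2$.

The weight $\omega_t$ is constant along free transport, and $\nabla_v\log\omega_t$ is bounded. By Lemma \ref{lem:reg}, the energy identity of Lemma \ref{lem:avg} applies on every $[s,T]$, $s>0$, to $f$, $\tilde f$ and $h$ divided by $\sqrt{\omega_t}$. For $f$ and $\tilde f$ it gives $\int_0^T(\|\nabla_vf\|^2+\|\nabla_v\tilde f\|^2)\,dt<\infty$, so $\mathcal E(T)<\infty$. For $h$ it gives
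\begin{equation}\label{eq:energy}
\frac d{dt}\|h\|^2+c\|\nabla_vh\|^2+c\|J\|^2\le C\|h\|^2+C\,\frac{D(t)}t .
\end{equation}
As $\|h(t)\|^2\le C\|h(t)\|_{L^1}\to0$ when $t\to0$, we deduce
\begin{equation}\label{eq:E}
\mathcal E(\tau)\le C\int_0^\tau D(t)\,\frac{dt}t\le C\sum_m\mathcal I_m(\tau),\qquad
\mathcal I_m(\tau)=\int_0^\tau\!\int\Big|\int m(v)h\,dv\Big|^2\frac{dx}{w_t}\,\frac{dt}t .
\end{equation}
Here $m$ runs over the constant $1$ and the entries of $\gamma$. We claim that $\mathcal I_m(\tau)\le o(1)\,\mathcal E(\tau)$ as $\tau\to0$.

Choose $\chi\in C_c^\infty(\R^{2d})$ whose translates by the points $n=(n',n'')\in\mathbb Z^{2d}$ sum to $1$. Put
\[
u_n(t,x,v)=\omega(n)^{-1/2}\,\chi(x-tv-n',v-n'')\,h(t,x,v).
\]
Lemma \ref{lem:avg} applies to each $u_n$, and the corresponding quantities satisfy $\sum_n\mathcal N_n\le C\mathcal E(\tau)$. In particular
\begin{equation}\label{eq:hardy}
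\int_0^\tau\|h\|^2\,\frac{dt}t\le C\mathcal E(\tau).
\end{equation}
Fix $(t,x)$. If $u_n(t,x,\cdot)\ne0$, then $(x-tv,v)$ stays at a bounded distance from $n$ for all $v$ in some unit ball. Hence the sum of $\omega(n)$ over these $n$ is at most $Cw_t(x)$. Let $m_n=m\,\tilde\chi(\cdot-n'')$, where $\tilde\chi\in C_c^\infty(\R^d)$ equals $1$ on the velocity support of $\chi$. By the Cauchy--Schwarz inequality,
\[
\frac1{w_t}\Big|\int mh\,dv\Big|^2\le C\sum_n\Big|\int m_nu_n\,dv\Big|^2\le C\sum_n\Big(\|\Pi_Ru_n\|_{L^2_v}^2+\epsilon_R\|u_n\|^2_{L^2_v}\Big),
\]
with $\epsilon_R=\sup_n\|m_n-\Pi_Rm_n\|_2^2$. Lemma \ref{lem:avg} now gives
\[
\mathcal I_m(\tau)\le C\big((R^2\tau)^{1/3}+\epsilon_R\big)\,\mathcal E(\tau).
\]
If $m$ is uniformly continuous or has bounded support, the functions $m_n(\cdot+n'')$ form a relatively compact subset of $L^2$. Then $\epsilon_R\to0$, and the claim follows. In the second case of (K3), split $m$ at $|v|=L$. The inner part has bounded support. By \eqref{eq:hardy}, the outer part contributes at most $C\mathcal E(\tau)\sup_{t,x}w_t^{-1}\int_{|v|>L}\omega_t\,dv$, and the supremum is small for large $L$. The claim is proved.

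By \eqref{eq:E}, $\mathcal E(\tau)=0$ for some $\tau>0$. On $[\tau,T]$ we conclude from \eqref{eq:energy}, the bound $D\le C\|h\|^2$ and Gronwall's lemma that $h=0$. So $\Theta=\tilde\Theta$, and the two laws coincide by Proposition \ref{prop:lin}.

\subsection{Strong uniqueness}

It remains to prove pathwise uniqueness for the frozen equation with these coefficients $\Theta$ and initial law $\mu_0$. All its solutions have the density $f$. By Lemma \ref{lem:reg}, the function
\[
\varepsilon(t,x)=t^{3/2}\sup_{x'\ne x}\frac{|\Theta(t,x')-\Theta(t,x)|}{|x'-x|}
\]
is bounded. We first show that
\begin{equation}\label{eq:eps}
\E\,\varepsilon(t,X_t)^2\to0\qquad\text{as }t\to0.
\end{equation}
We know that $f(t)\to f_0$ in $L^1$, and $\int f_0\,dv>0$ a.e.\ by (K2). So $\Theta(t,\cdot)$ converges in $L^1_{\rm loc}$. Consequently the functions $\phi_{t,x}(y)=\Theta(t,x+t^{3/2}y)-\Theta(t,x)$ tend to $0$ in $L^1_{\rm loc}(dx\,dy)$. They vanish at $y=0$ and are bounded in $C^{1+\alpha}(\R^d)$. For such functions, convergence to $0$ in $L^1_{\rm loc}(dy)$ implies $\sup_y|\phi(y)|/|y|\to0$, by the Arzel\`a--Ascoli theorem. Thus $\varepsilon(t,\cdot)\to0$ locally in measure. Since $\rho(t)$ converges in $L^1$, \eqref{eq:eps} follows.

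Let $(X,V)$ and $(X',V')$ be two solutions with the same noise and initial condition. Set
\[
S_t=|V_t-V'_t|^2+t^{-2}|X_t-X'_t|^2,\qquad A_{s,t}=\int_s^t\Big(1+\frac{\frac12+2\varepsilon(r,X_r)^2}r\Big)dr.
\]
The derivative of $t^{-2}|X_t-X_t'|^2$ is at most $|V_t-V'_t|^2/2t$. Also $|\Theta(t,X_t)-\Theta(t,X'_t)|^2\le\varepsilon(t,X_t)^2S_t/t$. By It\^o's formula, $S_te^{-A_{s,t}}$, $t\ge s$, is a nonnegative local supermartingale. So $\E[S_te^{-A_{s,t}}]\le\E S_s\le Cs$, and
\[
\E\big[S_t\,;\ A_{s,t}\le\tfrac34\log(1/s)\big]\le Cs^{1/4}.
\]
By \eqref{eq:eps}, $A_{s,t}/\log(1/s)\to1/2$ in probability as $s\to0$. Hence $S_t=0$ almost surely. This completes the proof of Theorem \ref{thm:kin}.

\section{Nonuniqueness in the presence of vacuum}\label{sec:non}

In this section $d=3$, $\ell=0$, and
\begin{equation}\label{eq:gamma}
\gamma(v)=\begin{pmatrix}I_2+K\cos(v_3)\,\Sigma&0\\0&1\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&1\\-1&0\end{pmatrix}.
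\end{equation}
Since $\det(I_2+\theta\Sigma)=1+\theta+\theta^2>0$, conditions (K0) and (K3) hold for every $K$. This kernel also meets all the conditions placed on $\gamma$ in \cite{BJ}.

\begin{theorem}\label{thm:non}
For every integer $k\ge0$, there are $K>0$ and a probability density $f_0\in C^k_b(\R^6)$ satisfying \textup{(K1)} with the following property. For every $T>0$, equation \eqref{eq:kin} with the kernel \eqref{eq:gamma} has a continuum of regular solutions with initial density $f_0$ and distinct laws.
\end{theorem}

In the example, the density of $X_0$ vanishes only on the line $x_1=x_2=0$. By Theorem \ref{thm:kin}, uniqueness is restored if $f_0$ is replaced by the normalization of $f_0+\delta\omega$, for any $\delta>0$.

\paragraph{Steps of the proof.}
\begin{enumerate}
\item The third coordinate acts as a label. Eliminating it leaves a fixed point problem for a scalar field $\theta(t,x_1,x_2)$, built from two densities $g_0\ge0$ and $h_0$.
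\item We choose $h_0$ so that its velocity integral vanishes under free transport. Then $\theta=0$ is a fixed point.
\item Near the origin, the linearized problem is self-similar and close to a positive operator. It therefore has a mode of the form $t\phi(x/t^{3/2})$.
\item Schauder's theorem gives fixed points tangent to the multiples of this mode.
\end{enumerate}
We write $P_t=\bar P^1_t$, in any dimension.

\subsection{The label}

\begin{lemma}\label{lem:label}
There are $\mathsf G,\mathsf H\in C_b^\infty(\R^2)$ such that $\mathsf G$ is comparable to $\jb z^{-3}$, $|\mathsf H|\le C\mathsf G$, and for $0\le t\le1$
\[
\int P_t\mathsf H\,dv=\int\cos v\,P_t\mathsf G\,dv=0,\qquad\int\cos v\,P_t\mathsf H\,dv=e^{-t/2}\int P_t\mathsf G\,dv.
\]
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ be the variables dual to $(x,v)$. Let $\phi$ be a Schwartz probability density with $\hat\phi$ supported in $B(0,1/4)$. Put $\mathsf G=\phi*(2\pi)^{-1}\jb\cdot^{-3}$, so that $\hat{\mathsf G}=\hat\phi\,e^{-|(\xi,\eta)|}$. Take $\chi\in C_c^\infty(\R)$ with $\chi(t)=t^2/2$ on $[0,1]$, and define
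\[
\hat Q(\xi,\eta)=\hat{\mathsf G}(\xi,\eta)\,e^{\xi\chi(\eta/\xi)},\qquad\mathsf H=2\re(e^{iv}Q).
\]
The function $\xi\chi(\eta/\xi)-|(\xi,\eta)|$ is smooth away from $0$ and positively homogeneous of degree $1$. So $\hat Q-\hat\phi$ has compact support, and its derivatives of order $j$ are $O(|(\xi,\eta)|^{1-j})$. Its dyadic piece at frequency $2^{-l}$ has an inverse transform bounded by $C2^{-3l}\jb{2^{-l}z}^{-4}$. Summing gives $|Q|\le C\jb z^{-3}$.

Now use the formula
\[
\widehat{P_tu}(\xi,\eta)=\hat u(\xi,\eta+t\xi)\exp\Big(-\frac12\int_0^t(\eta+s\xi)^2ds\Big).
\]
The support of $\hat\phi$ gives $\widehat{P_t\mathsf H}(\xi,0)=\widehat{P_t\mathsf G}(\xi,1)=0$ and
\[
\widehat{P_t\mathsf H}(\xi,1)=\hat Q(\xi,t\xi)\,e^{-t/2-t^2\xi/2-t^3\xi^2/6}=e^{-t/2}\,\widehat{P_t\mathsf G}(\xi,0).
\]
Invert in $\xi$ and take real parts.
\end{proof}

\subsection{The initial data in the first two coordinates}

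Until the last step, $x$ and $v$ belong to $\R^2$. Let $N=k+2$, $n=N+5$ and $M=6n$. Let $\chi\ge0$ be a nonzero smooth function supported in $[-1,1]$. With a parameter $R\ge1$ and the principal cube root, define
\begin{gather*}
\zeta=(|x_2|-ix_1)^{1/3},\qquad\pi(x_2,v_2)=|x_2|^{N-1/3}\chi\big(v_2/|x_2|^{1/3}\big),\qquad
\mathsf F=\zeta^5\Big(1+\frac{iv_1}{R\zeta}\Big)^{-M}\pi,\\
\sg=|x|^{N+4/3}\big\langle v/|x|^{1/3}\big\rangle^{-M},\qquad\sh=-\re\mathsf F,\qquad
g_0=\jb x^{-n}\sg,\qquad h_0=-\re\big[(1+\zeta^3)^{-n}\mathsf F\big].
\end{gather*}
The functions $\sg$ and $\sh$ are homogeneous of degree $3N+4$ for the dilations $(r^3x,rv)$. The functions $g_0$ and $h_0$ are integrable truncations of them.

Since $|\arg\zeta|\le\pi/6$, we have $|\zeta+iv_1/R|\ge\frac12(|\zeta|+|v_1|/R)$. Hence, uniformly in $R$,
\begin{equation}\label{eq:dF}
|\partial_{x_1}^j\partial_{v_1}^l\mathsf F|\le CR^{-l}|x|^{5/3-j-l/3}\Big\langle\frac{v_1}{R|x|^{1/3}}\Big\rangle^{-M}\pi(x_2,v_2).
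\end{equation}
Let $D_s=(\partial_{v_1}-s\partial_{x_1})^2$, so that $\partial_{v_1}^2P_s=P_sD_s$. With constants depending on $R$, we get
\begin{equation}\label{eq:data}
\begin{gathered}
|\sh|\le C\sg,\qquad|h_0|\le Cg_0,\qquad|h_0-\sh|+|g_0-\sg|\le C|x|\sg,\\
|D_s\sh|/\sg+|D_sh_0|/g_0\le C\big(|x|^{-2/3}+s^2|x|^{-2}\big).
\end{gathered}
\end{equation}
Near $\{x_2=0\}$, the derivatives of order $j$ of $h_0$ are $O(|x_2|^{N-1/3-j})$. Near $\{x=0\}$, those of $g_0$ are $O(|x|^{N+4/3-j})$. It follows that $g_0,h_0\in C_b^k$. Moreover $g_0\le C\jb x^{-8/3}\jb v^{-3}$.

Let $\bar P$ be one of the semigroups $\bar P^\lambda$, and let $I_t=\sqrt\lambda\int_0^tW_s\,ds$. For functions $B(x)$ and $F(x,v)$, a change of the initial position gives
\begin{equation}\label{eq:star}
\int\bar P_{t-s}[B\,\bar P_sF](x,v)\,dv=\E\int B\big(x-(t-s)v+I_s-I_t\big)\,F(x-tv-I_t,v)\,dv.
\end{equation}
Write $\rho[F](t,x)=\int P_tF\,dv$. The key property of $h_0$ is
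\begin{equation}\label{eq:hidden}
\rho[h_0](t,x)=0\qquad\text{for all }t>0.
\end{equation}
To see this, fix $x_1$, $x_2\ne0$ and $v_2$, and evaluate $(1+\zeta^3)^{-n}\mathsf F$ at $(x_1-tv_1,x_2,v_1,v_2)$ with $\operatorname{Im}v_1\le0$. There $\re\zeta^3>0$ and $\re(iv_1)\ge0$, so the lower bound on $|\zeta+iv_1/R|$ persists. The function is thus holomorphic in $v_1$ and $O(|v_1|^{-2})$ in the closed lower half-plane. Its integral over $v_1\in\R$ vanishes, and \eqref{eq:hidden} follows from \eqref{eq:star}.

Put $\jb x_t=(t^3+|x|^2)^{1/2}$ and $\varpi(t,x)=\jb{x/t^{3/2}}^{-2}$. Let $\Xi=1+\sup_{s\le1}|I_s|$; this variable has moments of all orders.

\begin{lemma}\label{lem:weights}
For $0<s\le t\le1$, $j\in\{0,1\}$, $-2\le q\le1$ and $m\in\{0,n\}$,
\[
\int\bar P_{t-s}\Big[\varpi(s,\cdot)^j\,\bar P_s\big(|x|^q\jb x^{-m}\sg\big)\Big]dv\le C\,\varpi(t,x)^j\jb x_t^{N+2+q}\jb x^{-m}.
\]
For $j=q=0$ the two sides are comparable.
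\end{lemma}

\begin{proof}
Rescale so that $t=1$. Then $\varpi(s,\cdot)\le\jb\cdot^{-2}$, and $\jb x^{-m}$ becomes $\jb{\epsilon x}^{-m}$ with $\epsilon\le1$. Use \eqref{eq:star}, and put $y=x-v-I_1$ and $\nu=\jb{v/\jb x^{1/3}}$. For $0\le r\le1$ and $|\xi|\le2\Xi$,
\[
\jb x\le C\Xi\nu^{3/2}\jb{x-rv+\xi},\qquad\jb y\le C\Xi\nu\jb x,\qquad\jb{v/|y|^{1/3}}\ge c\,\nu^{2/3}/\Xi.
\]
The first inequality is checked separately for $|v|\le|x|/2$ and $|v|>|x|/2$. The third follows from the second. Also $\jb{\epsilon x}/\jb{\epsilon y}\le\max(1,\jb x/\jb y)$. Since $M=6n$, the integrand is at most
\[
C\,\Xi^C\jb x^{N+4/3+q-2j}\jb{\epsilon x}^{-m}\nu^{-3},
\]
and $\int\nu^{-3}dv=C\jb x^{2/3}$. This is the upper bound.

For the lower bound, restrict to $|I_1|\le1$ and $|v|\le\jb x^{1/3}$, where $\jb{\epsilon y}\le C\jb{\epsilon x}$. For large $|x|$ we have $\sg(y,v)\ge c|x|^{N+4/3}$ on this set. For bounded $x$, the restricted integral of $\sg$ is continuous and positive.
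\end{proof}

\subsection{The unstable mode}

For functions $S(s,x,v)$ and $\theta(s,x)$, define
\[
\mathcal A[S]\theta(t,x)=\int_0^t\!\int P_{t-s}\big[\theta(s,\cdot)\,P_sS(s,\cdot)\big](x,v)\,dv\,ds,\qquad\mathcal T[S]\theta=\frac{\mathcal A[S]\theta}{\rho[\sg]} .
\]
We apply this to $S_R=D_s\sh$, to $|S_R|$, and to the pointwise limit as $R\to\infty$,
\[
S_\infty=-s^2\,\partial^2_{x_1}\re(\zeta^5)\,\pi=\tfrac{10}9\,s^2\re(1/\zeta)\,\pi\ \ge0 .
\]
By homogeneity, each of these operators $\mathcal T[S]$ maps $t^\beta\phi(x/t^{3/2})$ to a function of the form $t^\beta(L_\beta[S]\phi)(x/t^{3/2})$. This defines $L_\beta[S]$. Let $E$ be the Banach lattice of continuous functions $\phi$ on $\R^2$ such that $\jb x^2\phi\to0$ at infinity, with norm $\sup\jb x^2|\phi|$.

\begin{lemma}\label{lem:mode}
Let $\kappa>0$. For $R$ large there are $\lambda_R>0$, a nonzero $\phi\in E$, and a continuous function $\bar\phi$ comparable to $\jb x^{-2}$, such that
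\[
L_1[S_R]\phi=\lambda_R\phi,\qquad\lambda_R^{-1}L_{1+\kappa}[\,|S_R|\,]\bar\phi=\bar\phi-\jb x^{-2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a bound uniform in $R$.} We claim that, for $s\le1$,
\begin{equation}\label{eq:dom}
|S_\infty|+R^{1/6}|S_R-S_\infty|\le C\mathsf D,\qquad
\mathsf D=\jb{v_1}^{1/6}\Big(|x_1|^{-1/3}+|x_1|^{-1/2}+\frac{\jb x^{5/3}}{\jb{v_1}^2}\Big)\pi(x_2,v_2).
\end{equation}
Indeed, $\partial_{x_1}^2\mathsf F$ differs from its limit by at most $C|x|^{-1/3}\min\big(1,|v_1|/(R|x|^{1/3})\big)\pi$, and $\min(1,r)\le r^{1/6}$. By \eqref{eq:dF}, $|\partial_{v_1}^2\mathsf F|\le C\jb x^{5/3}(R^2+v_1^2)^{-1}\pi$. The mixed derivative is at most the geometric mean of this bound and of $C|x|^{-1/3}\pi$. This proves \eqref{eq:dom}.

Next we show that, if $|S|\le\mathsf D$ and $|\theta(s,x)|\le\jb x^{-2}$, then
\begin{equation}\label{eq:decay}
|\mathcal A[S]\theta(1,x)|\le C\jb x^{N-1/6}.
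\end{equation}
By \eqref{eq:star}, with $y=x-v-I_1$, the left side is at most
\[
C\,\E\Big[\Xi^2\int\Big(\int_0^1\jb{x-rv}^{-2}dr\Big)\mathsf D(y,v)\,dv\Big].
\]
On the support of $\pi(y_2,v_2)$ we have $|v_2|\le C(\Xi\jb x)^{1/3}$. Hence $\int\pi(y_2,v_2)\,dv_2\le C(\Xi\jb x)^N$ and $\jb y\le C\Xi(\jb x+|v_1|)$. On that support the integral in $r$ is at most $C\Xi\,\mathsf W$, where
\[
\mathsf W=\jb x^{-2}\ \text{ if }|v_1|\le|x|/4,\qquad\mathsf W=\jb{v_1}^{-1}\ \text{ otherwise}.
\]
(In the first case, either $|v_2|\le|x|/4$ or $\jb x^2\le C\Xi$.) For $p=1/3$ and $p=1/2$, the rearrangement inequality gives
\[
\int\mathsf W\jb{v_1}^{1/6}|y_1|^{-p}dv_1\le C\int(\jb x+|v_1|)^{-5/6}|v_1|^{-p}dv_1\le C\jb x^{-1/6}.
\]
Splitting at $|v_1|=|x|/4$, we also find $\int\mathsf W\jb{v_1}^{-11/6}(\jb x+|v_1|)^{5/3}dv_1\le C\jb x^{-1/6}$. This proves \eqref{eq:decay}.

\emph{Step 2: compactness.} The functions in \eqref{eq:decay} are locally equicontinuous. Indeed $\int_0^\delta\jb{x-rv}^{-2}dr\le C\delta^{1/12}\jb{v_1}^{-11/12}$, so the times $s>1-\delta$ contribute $O(\delta^{1/12})$, locally uniformly in $x$. The contribution of the other times has a locally bounded gradient. This is because $|\nabla_xP_ru|\le Cr^{-3/2}\bar P^2_r|u|$, and the proof of \eqref{eq:decay} applies equally to $\bar P^2$.

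By Lemma \ref{lem:weights}, $\rho[\sg](1,x)\ge c\jb x^{N+2}$. So for $\beta\ge0$, the operators $L_\beta$ map functions bounded by $\jb x^{-2}$ to locally equicontinuous functions bounded by $C\jb x^{-13/6}$. In particular they are compact on $E$. By \eqref{eq:dom} and $S_\infty\ge0$, both $L_\beta[S_R]$ and $L_\beta[|S_R|]$ converge in norm to $L_\beta[S_\infty]$.

\emph{Step 3: the spectrum.} The operator $L_\beta[S_\infty]$ maps every nonzero $\phi\ge0$ to an everywhere positive function, so it is irreducible. We use the Krein--Rutman theorem in the following form (\cite{dP} and \cite[Theorem V.5.2]{Sch}). A compact, positive, irreducible operator on $E$ has a positive spectral radius. This radius is an algebraically simple eigenvalue, with a positive eigenvector and a strictly positive eigenfunctional.

Call these three objects $r_\beta$, $\phi_\beta$ and $\phi^*_\beta$. Since $s^{1+\kappa}<s$ for $0<s<1$,
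\[
r_{1+\kappa}\,\phi_1^*(\phi_{1+\kappa})=\phi_1^*\big(L_{1+\kappa}[S_\infty]\phi_{1+\kappa}\big)<\phi_1^*\big(L_1[S_\infty]\phi_{1+\kappa}\big)=r_1\,\phi_1^*(\phi_{1+\kappa}).
\]
So $r_{1+\kappa}<r_1$. A simple real eigenvalue stays real under small real perturbations, and the spectral radius is upper semicontinuous. Hence, for large $R$, $L_1[S_R]$ has a real eigenvalue $\lambda_R$ that exceeds the spectral radius of $L_{1+\kappa}[|S_R|]$. Take for $\phi$ a real eigenvector, and put $\bar\phi=\sum_{j\ge0}(\lambda_R^{-1}L_{1+\kappa}[|S_R|])^j\jb\cdot^{-2}$.
\end{proof}

\subsection{The nonlinear problem}

Let $\tau\le1$, and let $\theta$ be continuous on $(0,\tau]\times\R^2$ with $|\theta|\le1$. Let $P^\theta_{s,t}$ and $p^\theta$ be given by Proposition \ref{prop:lin} for $\Lambda=0$ and $\Gamma=I_2+\theta\Sigma$. The diffusion matrix is
\begin{equation}\label{eq:a}
a=\tfrac12I_2+\theta\,e_1\otimes e_1+\tfrac12\theta^2\,\Sigma\Sigma^*.
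\end{equation}
Define
\[
\Psi\theta(t,x)=e^{-t/2}\,\frac{\int P^\theta_{0,t}h_0\,dv}{\int P^\theta_{0,t}g_0\,dv}.
\]

\begin{lemma}\label{lem:rem}
There is $\kappa\in(0,1/2]$, independent of $R$, with the following property. If $|\theta|\le t\varpi$, then
\[
|\Psi\theta-\mathcal T[S_R]\theta|\le C_R\,t^{1+\kappa}\varpi,
\]
where $C_R$ does not depend on $\theta$ or $\tau$.
\end{lemma}

\begin{proof}
We first show that, for some absolute constants $\kappa\in(0,1/2]$ and $\lambda$,
\begin{equation}\label{eq:stab}
|p^\theta(s,z;t,z')-\bar p^1_{t-s}(z,z')|\le Ct^\kappa\,\bar p^\lambda_{t-s}(z,z').
\end{equation}
Rescale $[s,t]$ to $[0,1]$; the rescaled field is bounded by $t$. The energy inequality for the difference of two solutions, first with smooth $\theta$, shows that the two propagators differ by at most $Ct$ as operators on $L^2(\R^4)$. Test this against normalized indicators of balls of radius $\delta$, and use Proposition \ref{prop:lin}(ii). The kernels then differ by at most $C(\delta^\alpha+t\delta^{-4})$. Optimizing in $\delta$ and taking the geometric mean with the Gaussian upper bound gives \eqref{eq:stab}.

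From now on, constants depend on $R$. By \eqref{eq:stab}, Proposition \ref{prop:lin}(i) and Lemma \ref{lem:weights}, the denominator of $\Psi\theta$ is comparable to $\rho[g_0]$ and equals $(1+O(t^\kappa))\rho[g_0]$. By \eqref{eq:hidden} and Duhamel's formula, the numerator is
\[
\int_0^t\!\int P^\theta_{s,t}\big[(a-\tfrac12I_2):\nabla_v^2P_sh_0\big]\,dv\,ds.
\]
Here $|\nabla_v^2P_sh_0|\le Cs^{-1}\bar P^\lambda_sg_0$, so the bracket is bounded by $C\varpi(s,\cdot)\bar P^\lambda_sg_0$. By Lemma \ref{lem:weights}, the numerator is $O(t\varpi\rho[g_0])$. By \eqref{eq:stab} and \eqref{eq:a}, replacing $P^\theta_{s,t}$ by $P_{t-s}$ and dropping the term in $\theta^2$ changes it by $O(t^{1+\kappa}\varpi\rho[g_0])$. Thus
\[
\Psi\theta=\mathcal A[D_sh_0]\theta/\rho[g_0]+O(t^{1+\kappa}\varpi).
\]

It remains to replace $(g_0,h_0)$ by $(\sg,\sh)$. Suppose first that $|x|\le t^{3/4}$. By \eqref{eq:data}, $|\partial_{v_1}^2P_s(h_0-\sh)|\le Cs^{-1}\bar P_s^\lambda(|x|\sg)$. Lemma \ref{lem:weights} with $q=1$ gives
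\[
|\mathcal A[D_s(h_0-\sh)]\theta|\le Ct\varpi\jb x_t^{N+3},\qquad|\rho[g_0-\sg]|\le C\jb x_t^{N+3}.
\]
So the replacement costs $O(t\varpi\jb x_t)=O(t^{7/4}\varpi)$.

Suppose next that $|x|>t^{3/4}$. By the second line of \eqref{eq:data} and Lemma \ref{lem:weights}, each of the two quotients is at most
\[
C\varpi\int_0^ts\big(\jb x_t^{-2/3}+s^2\jb x_t^{-2}\big)ds\le Ct^{3/2}\varpi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Take $\kappa$ from Lemma \ref{lem:rem}, and then $R,\lambda_R,\phi,\bar\phi$ from Lemma \ref{lem:mode}. Normalize $\phi$ so that $|\phi|\le\frac12\jb x^{-2}$. For $\varsigma\in[0,1]$, let $\mathcal S_\varsigma$ be the closed convex set of continuous functions on $(0,\tau]\times\R^2$ such that
\[
\big|\theta(t,x)-\varsigma\,t\,\phi(x/t^{3/2})\big|\le\lambda_R^{-1}C_R\,t^{1+\kappa}\,\bar\phi(x/t^{3/2}).
\]
Choose $\tau\le\min(1,T)$ so small that all these functions satisfy $|\theta|\le t\varpi$. For $\theta\in\mathcal S_\varsigma$, the two lemmas give
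\[
\big|\lambda_R^{-1}\Psi\theta-\varsigma\,t\,\phi(x/t^{3/2})\big|\le\lambda_R^{-1}C_R\,t^{1+\kappa}\Big(\lambda_R^{-1}L_{1+\kappa}[|S_R|]\bar\phi+\jb\cdot^{-2}\Big)(x/t^{3/2}).
\]
The last bracket equals $\bar\phi$, so $\lambda_R^{-1}\Psi$ maps $\mathcal S_\varsigma$ into itself. This map is continuous with relatively compact range, by Section \ref{sec:exist} applied to $g_0$ and to the positive and negative parts of $h_0$. It therefore has a fixed point $\theta_\varsigma$. Since $t^{-1}\theta_\varsigma(t,t^{3/2}x)\to\varsigma\phi(x)$ as $t\to0$, these fixed points are distinct.

We return to dimension $3$ and set
\[
f_0=c\,\big(g_0\otimes\mathsf G+\epsilon\,h_0\otimes\mathsf H\big),\qquad K=\frac1{\epsilon\lambda_R},
\]
where $\mathsf G$ and $\mathsf H$ depend on $(x_3,v_3)$. Here $\epsilon>0$ is so small that $\epsilon|h_0\otimes\mathsf H|\le\frac12g_0\otimes\mathsf G$, and $c$ normalizes the mass. Then $f_0\in C_b^k$, and the bounds on $g_0$ and $\mathsf G$ give (K1).

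Solve the frozen equation with $\Lambda=0$, $\Gamma=\operatorname{diag}(I_2+\theta_\varsigma\Sigma,1)$ and initial density $f_0$. Its transition density is a product, so its density at time $t$ is
\[
c\,\big(P^{\theta_\varsigma}_{0,t}g_0\otimes P_t\mathsf G+\epsilon\,P^{\theta_\varsigma}_{0,t}h_0\otimes P_t\mathsf H\big).
\]
By Lemma \ref{lem:label},
\[
K\,\E[\cos V^3_t\,|\,X_t=x]=K\epsilon\,\Psi\theta_\varsigma(t,x_1,x_2)=\theta_\varsigma(t,x_1,x_2).
\]
Hence $\E[\gamma(V_t)\,|\,X_t]=\Gamma(t,X_t)$, and we have a regular solution of \eqref{eq:kin} on $[0,\tau]$. It extends to $[0,T]$ by Section \ref{sec:exist}. Its law determines $\theta_\varsigma$, so different values of $\varsigma$ give different laws.
\end{proof}

\appendix
\section{Appendix}

We prove Lemma \ref{lem:avg}. Take the Fourier transform in $(x,v)$ and follow the characteristics $\eta(t)=\eta_0-t\xi$. For a.e.\ $(\xi,\eta_0)$, the function $y(t)=\hat u(t,\xi,\eta(t))$ is absolutely continuous, with $y'=\hat F_0+i\eta\cdot\hat F_1$. Integrating $(|y|^2)'=2\re(\bar yy')$ in $(\xi,\eta_0)$ gives the energy identity. Now put
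\[
\mathsf n=\int_0^\tau\big(\jb\eta^2|y|^2+|\hat F_0|^2+|\hat F_1|^2\big)\,dt,
\]
whose integral in $(\xi,\eta_0)$ is a constant multiple of $\mathcal N$. If $y(0)=0$, then
\begin{equation}\label{eq:y}
|y(t)|^2\le\mathsf n\,\min\Big(1,\int_0^t\jb{\eta(s)}^2ds\Big).
\end{equation}
By Plancherel's theorem, it suffices to bound $\int|y|^2dt/t$ along each characteristic.

\emph{First inequality.} Let $m=\max(1,|\eta_0|,|\xi|^{1/3})$. For $t\le m^{-2}$ we have $\jb{\eta(t)}\le3m$, so these times contribute at most $9\mathsf n$ by \eqref{eq:y}. The times at which $|\eta(t)|^2\ge1/(4t)$ contribute at most $4\mathsf n$. The remaining times satisfy $m^{-2}<t\le1$ and $|\eta(t)|<m/2$, and there are three cases.
\begin{itemize}
\item If $m=1$, there are no such times.
\item If $m=|\xi|^{1/3}$, they lie in an interval of length $m^{-2}$.
\item If $m=|\eta_0|$, they satisfy $m/2<t|\xi|<3m/2$.
\end{itemize}
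In each case their measure for $dt/t$ is at most $2$, so they contribute at most $2\mathsf n$.

\emph{Second inequality.} Only the times with $|\eta(t)|\le R$ count. Let $L=(R^2\tau)^{-1/3}\ge1$. If such a time satisfies $t|\xi|\le LR$, then $\jb{\eta(s)}\le3LR$ for $s\le t$. By \eqref{eq:y}, these times contribute at most $9L^2R^2\tau\,\mathsf n$. The other times lie in an interval of length $2R/|\xi|$ and satisfy $1/t\le|\xi|/(LR)$. They contribute at most $2\mathsf n/L$. The total is $11(R^2\tau)^{1/3}\mathsf n$. \qed

\end{document}
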